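\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\CZ}{\operatorname{CZ}}
\newcommand{\Tmin}{T_{\min}}

\title{Large systolic ratio for hypertight and for right-handed Reeb flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the absence of contractible Reeb orbits does not imply a systolic
inequality. If a contact form has no contractible orbits in a stable sense, then
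its contact structure has forms with no contractible orbits and arbitrarily large
systolic ratio. This holds in every dimension. It applies to the unit cotangent
bundles of tori and of negatively curved manifolds, and to three-dimensional Reeb
flows which are Anosov or transverse to a taut foliation. We also show that the
systolic ratio is unbounded among right-handed Reeb flows on the tight
three-sphere. We do not decide whether it is bounded among dynamically convex
forms on the three-sphere.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

\subsection{Introduction}

Let $\lambda$ be a contact form on a closed manifold $Y$ of dimension
$2m+1\ge 3$, and let $\Tmin(\lambda)$ be the least period of a closed Reeb orbit.
The {\em systolic ratio\/} of $\lambda$ is the scale invariant quantity
\[
\sys(\lambda)=\frac{\Tmin(\lambda)^{m+1}}{\vol(Y,\lambda)},\qquad
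\vol(Y,\lambda)=\int_Y\lambda\wedge(d\lambda)^m.
\]
It is bounded for convex hypersurfaces in $\R^{2m+2}$ \cite{vit} and for geodesic
flows on aspherical Riemannian manifolds \cite{gro}. For general contact forms
there is no bound, whatever the contact structure. This was proved by
Abbondandolo-Bramham-Hryniewicz-Salom\~ao \cite{abhs1,abhs3} in dimension three and
by Sa\u{g}lam \cite{sag} in all dimensions. Geiges-Hedicke-Sa\u{g}lam \cite{ghs}
recently found Bott-integrable examples.

One would like to know which properties of the Reeb dynamics account for the
bounds. A natural candidate is dynamical convexity \cite{hwz}. In the form used by
Hutchings-Nelson \cite{hn} to define cylindrical contact homology in dimension
three, this condition has two cases: either no Reeb orbit is contractible, or
$c_1(\xi)$ vanishes on $\pi_2(Y)$ and all contractible orbits have $\CZ\ge3$. On
$S^3$, dynamically convex forms can have systolic ratio arbitrarily close to $2$
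\cite{abhs2}. Whether they satisfy a uniform bound is the main question in this
direction. We have not been able to answer it, and the results below fall short of
that goal.

What we do show is that three neighboring hypotheses give no bound. The first is
the absence of contractible orbits, which is the first case of the definition in
\cite{hn}. The second is dynamical convexity up to a large finite period. The third
is Ghys's right-handedness \cite{ghys}. It is a natural candidate because of recent
work of Hryniewicz-Salom\~ao \cite{hs}, who prove that strictly convex energy
levels in $\R^4$ are right-handed, and that for a dynamically convex form on $S^3$
every link of closed orbits bounds a global surface of section.

The constructions are elementary. We remove volume by negative radial twisting, an
idea due to \cite{abhs1}. For the first two results we twist in long open flow
boxes of the given flow. There is then no need to start by replacing the flow with
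one that is periodic on most of $Y$, and so we keep control of the homotopy classes
of all the new orbits.

\subsection{Stably hypertight contact forms}

A contact form is {\em hypertight\/} if none of its closed Reeb orbits, embedded or
not, is contractible. Denote the Reeb vector field by $R$ and its flow by $\phi^t$.
Fix a Riemannian metric on $Y$. The number $\delta>0$ will always be less than half
of its convexity radius.

Let $C\subset Y$. A {\em closed $\delta$-chain based in $C$\/} is a loop made of
finitely many forward Reeb trajectories, each of duration at least $1$ and with
both endpoints in $C$, where the end of each trajectory is joined to the start of
the next by a geodesic of length less than $\delta$. We call these geodesics
{\em jumps\/}. They may be constant.

\begin{definition}
\label{def:stable}
A hypertight contact form is {\em stably hypertight\/} if there is an invariant
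open set $U\subset Y$ of full measure such that for every compact $C\subset U$,
there exists $\delta>0$ for which no closed $\delta$-chain based in $C$ is
contractible in $Y$.
\end{definition}

If $\delta$ is less than the distance from $C$ to $Y\setminus U$, then such a chain
stays in one component of $U$.

\begin{example}
\label{ex:stable}
The following contact forms are stably hypertight.
\begin{description}
\item{(a)} A hypertight form whose Reeb flow is Anosov. Take $U=Y$. For small
$\delta$, every closed $\delta$-chain is shadowed by a closed orbit \cite{fh}, and
so is freely homotopic to it. This includes geodesic flows in negative curvature.
It also includes all three-dimensional Anosov Reeb flows, as these have no
contractible orbits.

\item{(b)} A form on a three-manifold whose Reeb vector field is transverse to a
cooriented taut $C^2$ foliation. Take $U=Y$. Transversality is uniform, so for
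small $\delta$ each jump can be absorbed into the preceding trajectory to give a
closed transversal, which is not contractible by Novikov's theorem \cite{nov}. By
Zung \cite{zung}, such a form exists for every cooriented $C^2$ foliation of a
closed oriented three-manifold with no invariant transverse measure.

\item{(c)} The standard form on the unit cotangent bundle of a flat torus. Take
$U=\{p_1\neq0\}$. On each of the sets $\pm p_1>0$, the closed form $\pm dq_1$ is
positive on $R$. Its integral over a trajectory which starts in $C$ and has
duration at least $1$ has a positive lower bound, while a jump contributes
$O(\delta)$. Thus the chain is nontrivial in homology.

\item{(d)} A prequantization form whose fiber has infinite order in $\pi_1(Y)$.
Let $U$ be the preimage of the open top dimensional simplices of a triangulation of
the base. Each component of $U$ is a cell times $S^1$. The argument in (c) shows
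that the chain is homotopic to a positive multiple of the fiber.
\end{description}
\end{example}

\subsection{The main result}

\begin{theorem}
\label{thm:main}
Let $\lambda$ be a stably hypertight contact form on a closed manifold $Y$. Let
$0<T_0<\Tmin(\lambda)$ and $\varepsilon>0$. Then there is a hypertight contact form
$\lambda'$ with the same kernel as $\lambda$ such that
\[
\Tmin(\lambda')\ge T_0,\qquad \vol(Y,\lambda')<\varepsilon.
\]
If one can take $U=Y$ in Definition~\ref{def:stable}, then $\lambda'$ can be chosen
nondegenerate.
\end{theorem}

\begin{remark}[\bf dynamical convexity]
In dimension three, a nondegenerate hypertight form is dynamically convex in the
sense of \cite{hn}. So for the three-dimensional contact structures in
Example~\ref{ex:stable}(a),(b), the systolic ratio is unbounded among dynamically
convex forms.
\end{remark}

\begin{remark}[\bf cotangent bundles]
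Let $M$ be a torus or a closed negatively curved manifold, with $\dim M\ge2$. By
Theorem~\ref{thm:main}, Gromov's systolic inequality does not extend to fiberwise
star-shaped hypersurfaces in $T^*M$, even if one allows only hypersurfaces with no
contractible closed characteristics.
\end{remark}

We do not know if the stability hypothesis in Theorem~\ref{thm:main} can be
dropped. It is not needed to control the orbits up to a finite period:

\begin{proposition}
\label{prop:finite}
Let $\lambda$ be a nondegenerate contact form on a closed manifold $Y$, and let
$L,\varepsilon>0$. Then $\lambda$ is homotopic through contact forms to a form
$\lambda'$ with $\vol(Y,\lambda')<\varepsilon$, which agrees with $\lambda$ near the
closed orbits of $\lambda$ of period $\le L$ and has no other closed orbits of
period $\le L$.
\end{proposition}

Applying this to an irrational ellipsoid gives tight forms on $S^3$ with $\Tmin=1$
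and volume less than $\varepsilon$, for which all orbits of period $\le L$ have
$\CZ\ge3$. So a proof of a systolic inequality for dynamically convex forms on
$S^3$ would have to use the hypothesis on arbitrarily long orbits. The next theorem
shows that it would also need more than the linking properties established in
\cite{hs}. The definition of right-handedness is recalled in \S\ref{sec:rh}.

\begin{theorem}
\label{thm:rh}
For every integer $n\ge2$ there is a tight contact form $\lambda_n$ on $S^3$ whose
Reeb flow is right-handed, with
\[
\Tmin(\lambda_n)=n,\qquad \vol(S^3,\lambda_n)<n+1.
\]
In particular $\sys(\lambda_n)>n-1$.
\end{theorem}

Any two closed orbits of these flows link positively. By Ghys's theorem
\cite{ghys}, every nonempty finite collection of closed orbits binds an open book
whose pages are global surfaces of section.

In \S\ref{sec:boxes} we explain how to fill a contact manifold with long flow boxes
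and remove most of their volume, and we deduce Proposition~\ref{prop:finite}.
Theorem~\ref{thm:rh} is proved in \S\ref{sec:rh}. In \S\ref{sec:proof} we control
the homotopy classes of the new orbits and prove Theorem~\ref{thm:main}.

\section{Long flow boxes}
\label{sec:boxes}

Let $\lambda_0=\frac12\sum_j r_j^2\,d\theta_j$ and $\omega_0=d\lambda_0$ on $\C^m$.
Write $x=\pi|z|^2$ and $B(a)=\{x\le a\}$. A {\em box of length $T$\/} in
$(Y,\lambda)$ is an embedding of $B(a)\times[0,T]$ which pulls back $\lambda$ to
$dt+\lambda_0$. Its {\em entrance\/} is the image of $B(a)\times\{0\}$.

\subsection{Removing the volume of a box}

\begin{lemma}
\label{lem:plug}
Let $a,T>0$ and $0<\eta<1$. There is a contact form $\lambda'$ on
$B(a)\times[0,T]$ such that:
\begin{description}
\item{(a)} $\lambda'$ is joined to $dt+\lambda_0$ by a path of contact forms which
all equal $dt+\lambda_0$ on a fixed neighborhood of the boundary.
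\item{(b)} Along every Reeb trajectory, $x$ is constant and $t$ increases from $0$
to $T$, taking time at least $\eta T$.
\item{(c)} The volume of $\lambda'$ is less than $2\eta$ times that of
$dt+\lambda_0$.
\end{description}
\end{lemma}

\begin{proof}
Choose $a'$ slightly less than $a$. Let $h:[0,a]\to\R$ be a smooth convex function
obtained by rounding the corner of $(1-\eta)\max(1-x/a',0)$, and put $k=h-xh'$.
Since $k'=-xh''\le0$, the function $k$ decreases from $1-\eta$ to $0$. It equals
$1-\eta$ to the left of the rounded corner. Let $b:[0,T]\to[0,1]$ be smooth and zero
near the endpoints, and define
\[
\lambda'=\bigl(1-b(t)h(x)\bigr)\,dt+\lambda_0.
\]
From the identity $m\,dx\wedge\lambda_0\wedge\omega_0^{m-1}=x\,\omega_0^m$ we get
\begin{equation}
\label{eqn:volform}
\lambda'\wedge(d\lambda')^m=(1-bk)\,dt\wedge\omega_0^m.
\end{equation}
As $1-bk\ge\eta$, the form $\lambda'$ is contact. Replacing $b$ by $sb$ for
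$s\in[0,1]$ gives (a).

Let $W=2\pi\sum_j\partial_{\theta_j}$, so that $\iota_W\omega_0=-dx$ and
$\lambda_0(W)=x$. The Reeb vector field of $\lambda'$ is
\[
\frac{\partial_t+bh'W}{1-bk}.
\]
It preserves $x$, and crosses the box in time $\int_0^T(1-bk)\,dt\ge\eta T$. This
proves (b). Finally, we can arrange that $1-bk=\eta$ outside a set of arbitrarily
small measure, and then (c) follows from \eqref{eqn:volform}.
\end{proof}

\subsection{Filling with boxes}

The next lemma is a smooth version of the Ambrose-Kakutani representation of a flow
over a cross section \cite{ak}.

\begin{lemma}
\label{lem:boxes}
Let $V\subset Y$ be an open set in which the periodic points of the Reeb flow have
measure zero. Let $P$ be a finite union of closed orbits, and let
$T,\eta,\delta>0$. Then there are finitely many disjoint boxes in $Y\setminus P$ of
total volume greater than $\vol(V,\lambda)-\eta$, such that each box has length at
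least $T$, and its entrance lies in $V$ and has diameter less than $\delta$.
\end{lemma}

\begin{proof}
Fix $N\ge T+4$ with $4\vol(Y,\lambda)/N<\eta/4$. On hypersurfaces transverse to the
flow, ``area'' means the measure $|(d\lambda)^m|$.

{\em Step 1.\/} We first find a measurable cross section with long return time.
Choose a compact set $K\subset V$ of nonperiodic points with
$\vol(K)>\vol(V)-\eta/4$. Through each point of $K$ there is an open disk $D$ with
closure in $V$, which is part of the slice $\{t=0\}$ in a Darboux chart where
$\lambda=dt+\lambda_0$, and which is so small that $\phi^t(D)\cap D=\emptyset$ for
$0<t\le N$. Choose finitely many such disks $D_1,\ldots,D_k$ so that the sets
$\phi^{(-1,1)}(D_j)$ cover $K$. Define Borel sets
\[
S_1=D_1,\qquad S_j=D_j\setminus\phi^{[-N,N]}(S_1\cup\cdots\cup S_{j-1}),\qquad
S=S_1\cup\cdots\cup S_k.
\]
Two visits of a trajectory to $S$ are more than time $N$ apart. Every trajectory
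which meets some $D_j$ also meets $S$.

Let $\tau>N$ be the first return time to $S$. By Poincar\'e recurrence, almost every
point of $S$ returns infinitely often in both time directions. So the disjoint
segments $\phi^{[0,\tau(y))}(y)$ for $y\in S$ cover almost all of $K$, and the
integral of $\tau$ over $S$ lies between $\vol(K)$ and $\vol(Y)$. In particular
$\area(S)\le\vol(Y)/N$.

{\em Step 2.\/} We now pass to open sets. Discard the null set of points of $S$
which are periodic or do not return, and put $\ell=\lfloor\tau\rfloor-3\ge T$. The
segments $\phi^{[-1,\ell(y)+1]}(y)$ are embedded and pairwise disjoint. Since
$\ell>\tau-4$, the integral of $\ell$ over $S$ exceeds $\vol(V)-\eta/2$. By inner
regularity there are finitely many disjoint compact sets $K_\alpha\subset S$, each
lying in one of the disks $D_j$, such that $\ell$ has a constant value $\ell_\alpha$
on $K_\alpha$ and
\[
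\sum_\alpha\ell_\alpha\area(K_\alpha)>\vol(V)-\eta/2.
\]
The map $(y,t)\mapsto\phi^t(y)$ is a local diffeomorphism on each $D_j\times\R$. On
the compact set $\coprod_\alpha K_\alpha\times[-1,\ell_\alpha+1]$ it is injective
and avoids $P$. The same is therefore true after replacing each $K_\alpha$ by a
small open neighborhood $O_\alpha$ in its disk.

{\em Step 3.\/} By the Vitali covering theorem, we can fill all but an arbitrarily
small part of the area of $O_\alpha$ with finitely many disjoint round closed balls
of arbitrarily small radius. On such a ball with center $z_0$, use the coordinate
$w=z-z_0$. Then $\lambda$ restricts to $\lambda_0+dg$, where
$g(w)=\frac12\omega_0(z_0,w)$. Consequently
\[
(w,t)\longmapsto\phi^{t-g(w)}(z_0+w),\qquad 0\le t\le\ell_\alpha,
\]
pulls back $\lambda$ to $dt+\lambda_0$. If the radii are small enough, then $|g|<1$,
so these maps are disjoint boxes avoiding $P$, and their entrances lie in $V$ and
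have diameter less than $\delta$. The volume of each box is $\ell_\alpha$ times the
area of its ball, so the total volume can be made greater than $\vol(V)-\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Since $\lambda$ is nondegenerate, it has only countably many closed orbits, and only
finitely many of period $\le L$. Apply Lemma~\ref{lem:boxes} with $V=Y$, with $P$ the
union of the latter orbits, and with $T>L/\eta$. Modify $\lambda$ in each box by
Lemma~\ref{lem:plug}. A closed orbit which meets a box has period greater than $L$,
and one which does not is an orbit of $\lambda$. The new volume is less than
$\eta+2\eta\vol(Y,\lambda)$, which is less than $\varepsilon$ for small $\eta$.
\end{proof}

\section{Right-handed examples}
\label{sec:rh}

Ghys \cite{ghys} assigns a linking number to each pair of ergodic invariant
probability measures of a nonsingular flow on $S^3$. If both measures are carried by
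the same closed orbit, this is a positive multiple of the rotation number of the
linearized flow along the orbit, in the Seifert framing. Otherwise it is the
asymptotic linking number. To define the latter, one closes up typical trajectories
of durations $s$ and $s'$ by short arcs, divides their linking number by $ss'$, and
lets $s,s'\to\infty$. The flow is {\em right-handed\/} if all of these numbers are
positive.

\begin{proof}[Proof of Theorem~\ref{thm:rh}]
The idea is that the fibers of a Seifert fibration by torus knots link each other so
many times that the twisting which removes the volume cannot cancel this linking.

{\em Step 1.\/} Put $T=n(n+1)$, and start with the restriction of $\lambda_0$ to the
ellipsoid
\[
\frac{\pi|z_1|^2}{n}+\frac{\pi|z_2|^2}{n+1}=1.
\]
This has volume $T$. The Reeb flow is a Seifert fibration with two singular fibers,
of periods $n$ and $n+1$. The regular fibers are $(n,n+1)$ torus knots of period $T$,
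and any two of them have linking number $T$. The space of regular fibers is an open
annulus of $d\lambda_0$-area $1$, so it contains a closed disk of any area $a<1$.
Over this disk we can choose coordinates on the solid torus $B(a)\times\R/\Z$ in
which the contact form is
\[
T\,dt+x\,d\varphi,\qquad \varphi=\theta/2\pi.
\]

Let $M=n^2+1$ and $x_*=n^2/M$, and choose $a\in(x_*,1)$. Let $f:[0,a]\to\R$ be a
smooth concave function obtained by rounding the corner of $\min(n+Mx,T)$, which is
at $x_*$. Define $\lambda_n$ to be $f(x)\,dt+x\,d\varphi$ in the solid torus, and
leave the form unchanged outside. In the solid torus we have
\[
\lambda_n\wedge d\lambda_n=(f-xf')\,dx\wedge d\varphi\wedge dt,\qquad
R=\frac{\partial_t-f'\partial_\varphi}{f-xf'}.
\]
By concavity, $f-xf'$ increases from $n$ to $T$. So $\lambda_n$ is a contact form.
Linear interpolation between $f$ and $T$ gives a path of contact forms, and hence
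$\lambda_n$ is tight by Gray's theorem.

{\em Step 2.\/} A closed orbit in the solid torus which winds $q$ times in the $t$
direction has period $q(f-xf')\ge n$. The orbits outside have periods $n$, $n+1$, or
$T$. Thus $\Tmin(\lambda_n)=n$. As the rounding of the corner shrinks, the volume
converges to
\[
nx_*+T(1-x_*)=n+\frac{n^2}{n^2+1}.
\]
So we can assume that $\vol(S^3,\lambda_n)<n+1$.

{\em Step 3.\/} It remains to check right-handedness. Outside the solid torus the
orbits are those of the ellipsoid. They link each other positively and have positive
rotation numbers in the Seifert framing. A loop in the solid torus which winds $q>0$
times in the $t$ direction links each of them in the same way as $q$ regular fibers.
So we only need to consider two measures in the solid torus.

Parametrize trajectories by $t$. Then a point at level $x$ rotates in the disk at
the rate $-f'(x)$. Suppose that two distinct points are at levels $x\le x'$. The
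vector from the first to the second makes an acute angle with the position vector of
the second. Hence over a $t$-interval of length $s$, it turns $-f'(x')s+O(1)$ times.

Now close up two trajectories at these levels which wind $q$ and $q'$ times in the
$t$ direction. Their linking number in $S^3$ is the sum of two terms. The framing of
the solid torus contributes $Tqq'$. The other term is the total turning of the $qq'$
pairs of strands. These pairs assemble into $O(q+q')$ intervals of simultaneous
motion, and the closing arcs contribute $O(q+q')$. The linking number is therefore
\[
\bigl(T-f'(x')\bigr)qq'+O(q+q').
\]
Similarly, a closed orbit at level $x$ which winds $q$ times has rotation number
$q(T-f'(x))$ in the product framing corrected by the linking of the fibers. When
$q>1$, its own Seifert framing adds the linking of its distinct strands, and the
rotation number in that framing is $q^2(T-f'(x))$. Since
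\[
T-f'\ge T-M=n-1>0,
\]
and $dt(R)\ge1/T$, all linking numbers of ergodic measures are positive.
\end{proof}

\begin{remark}
In a global trivialization of the contact structure, the core of the solid torus has
rotation number $2n+1-M=2n-n^2\le0$. So $\lambda_n$ is not dynamically convex.
\end{remark}

\section{Proof of the main theorem}
\label{sec:proof}

Let $\lambda$ and $U$ be as in Definition~\ref{def:stable}. Put
$v=\vol(Y,\lambda)+1$, and fix $0<\eta<1$ with $2\eta(1+v)<\varepsilon$.

\subsection{A preliminary perturbation}

Choose an open set $V$ with $\overline V\subset U$ and
$\vol(Y\setminus V,\lambda)<\eta$. Let $C\subset U$ be a compact neighborhood of
$\phi^{[-2,2]}(\overline V)$, and let $\delta$ be given by
Definition~\ref{def:stable} for this $C$. If $U=Y$, take $V=C=Y$.

For a residual set of smooth functions $u$ vanishing outside $V$, every closed orbit
of $e^u\lambda$ which meets $V$ is nondegenerate. This is the usual genericity of
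nondegeneracy, whose proof only requires perturbations near one point of each orbit.
For such $u$, only countably many closed orbits meet $V$.

Fix such a form $\lambda_1=e^u\lambda$, with Reeb flow $\phi_1^t$. Take $u$ so small
that $\vol(Y,\lambda_1)<v$ and $\Tmin(\lambda_1)>T_0$, and so that the following hold
for all $y\in Y$ and $0\le t\le2$:
\begin{description}
\item{(i)} The distance from $\phi_1^t(y)$ to $\phi^t(y)$ is less than $\delta/2$.
\item{(ii)} If $\phi_1^{[0,t]}(y)$ meets $\overline V$, then $\phi_1^t(y)$ and
$\phi^t(y)$ lie in $C$.
\end{description}

\subsection{Broken orbits are not contractible}

\begin{lemma}
\label{lem:broken}
Let $\gamma$ be a loop made of trajectories of $\phi_1^t$ of duration at least $1$,
joined by jumps of length less than $\delta/2$, where each nonconstant jump has both
endpoints in $V$. Then $\gamma$ is not contractible.
\end{lemma}

\begin{proof}
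If none of the trajectories meets $\overline V$, then $\gamma$ is a closed orbit of
$\lambda$, and $\lambda$ is hypertight. So assume that one of them does.

Subdivide the trajectories into pieces $\sigma_j$ with durations $t_j\in[1,2]$. Let
$y_j$ be the initial point of $\sigma_j$. Replace $\sigma_j$, together with the jump
after it if there is one, by the trajectory $\phi^{[0,t_j]}(y_j)$ followed by the
short geodesic to $y_{j+1}$. By (i), this geodesic has length less than $\delta$, and
the new loop is freely homotopic to $\gamma$.

If $\sigma_j$ avoids $\overline V$, then it is already a trajectory of $\phi^t$ and
ends at $y_{j+1}$, so we merge it with the next piece. If $\sigma_j$ meets
$\overline V$, then both endpoints of the new geodesic lie in $C$, by (ii) and
because $V\subset C$. The result is a closed $\delta$-chain for $\lambda$ based in
$C$, which is not contractible.
\end{proof}

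\subsection{Proof of Theorem~\ref{thm:main}}

Apply Lemma~\ref{lem:boxes} to $\lambda_1$ and $V$, with $P=\emptyset$, to obtain
boxes of length greater than $\max(1,T_0/\eta)$ whose entrances lie in $V$ and have
diameter less than $\delta/2$. The complement of the boxes has volume less than
$2\eta$. Let $\lambda'$ be the result of modifying $\lambda_1$ in each box by
Lemma~\ref{lem:plug}. Then
\[
\vol(Y,\lambda')<2\eta+2\eta v<\varepsilon.
\]

Let $\gamma$ be a closed Reeb orbit of $\lambda'$. If $\gamma$ avoids the boxes, then
it is an orbit of $\lambda_1$, so its period is greater than $T_0$. Applying
Lemma~\ref{lem:broken} to an iterate of period at least $1$ shows that $\gamma$ is
not contractible.

Suppose instead that $\gamma$ meets a box. By Lemma~\ref{lem:plug}(b) it crosses the
whole box, so again its period is greater than $T_0$. Consider a passage of $\gamma$
through a box of length $\ell$, from $(z,0)$ to $(z',\ell)$. The box is contractible,
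so this passage is homotopic rel endpoints to a path in the entrance from $z$ to
$z'$, followed by the trajectory $\{z'\}\times[0,\ell]$ of $\phi_1^t$. The path in the
entrance has diameter less than $\delta/2$, so it is homotopic to a jump. Making this
replacement for every passage gives a loop as in Lemma~\ref{lem:broken}. Hence
$\gamma$ is not contractible.

Thus $\lambda'$ is hypertight and $\Tmin(\lambda')>T_0$.

Now suppose that $U=Y$. We claim that every form $\lambda''$ sufficiently $C^2$-close
to $\lambda'$ is hypertight. The support of $\lambda'-\lambda_1$ is compact in the
interior of the boxes. So by Lemma~\ref{lem:plug}(b), a trajectory of $\lambda''$
which meets this support crosses the corresponding box from one end to the other, and
we can replace that passage as above. The rest of a closed orbit of $\lambda''$ has
velocity uniformly close to the Reeb vector field of $\lambda_1$. After passing to an
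iterate if necessary, cut the resulting loop at its jumps and then into pieces of
duration between $1$ and $2$. By (i) and Gronwall's inequality, each piece stays
within $\delta/2$ of the trajectory of $\phi^t$ with the same initial point. Since
$C=Y$, the loop is homotopic to a closed $\delta$-chain based in $C$, and the claim
follows. We may therefore replace $\lambda'$ by a nearby nondegenerate form, keeping
the strict inequalities for the volume and the least period.

In either case, $\lambda'$ is joined to $\lambda$ by a path of contact forms. By
Gray's theorem, its pullback by some diffeomorphism has the same kernel as $\lambda$.
Pulling back preserves the volume, the periods, hypertightness and nondegeneracy, so
the theorem follows. \qed

\end{document}
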